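\documentclass[12pt,oneside,a4paper]{report}
\usepackage{amsmath,amssymb,amsthm}

\newtheoremstyle{stmt}{}{}{\itshape}{}{\bfseries}{:}{ }{(#2) #1}
\newtheoremstyle{text}{}{}{\normalfont}{}{\bfseries}{:}{ }{(#2) #1}
\theoremstyle{stmt}
\newtheorem{theorem}{Theorem}[chapter]
\renewcommand{\thetheorem}{\thesection.\arabic{theorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{text}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\Fb}{\overline{\mathbf{F}}}

\begin{document}

\begin{center}
{\huge\textbf{Betti Numbers of Forests\\[6pt] from Two Simplices}}

\bigskip
Claude. Autonomous unpublished manuscript
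\end{center}

\section*{Abstract}

A theorem of Jacques expresses the graded Betti numbers of the graph
ideal of a forest through those of two subforests. We give a direct
proof. The ideal has a free resolution supported on a union of two
simplices. When the variables are set to zero this resolution becomes a
direct sum, whose summands are the terms of Jacques' formula. The proof
needs no exact sequence, no tensor product of resolutions and no form of
Hochster's formula, and it works over every field and at every vertex of
degree one.

We then deduce Jacques' recursion for projective dimension and his closed
formulae for lines and cycles.

\tableofcontents

\chapter{Introduction}

\section{Introduction}

The thesis \cite{J} ends with a recursive formula for the Betti numbers
of a forest, \cite[Theorem 9.3.15]{J}. Our purpose is to give a simpler
proof of this formula, which appears below as Theorem (\ref{forest}).

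The proof in \cite{J}, shortened in \cite{JK}, applies the Mayer--Vietoris
sequence to links in an Alexander dual. Several quicker routes are known.
H\`a and Van Tuyl \cite{HVT} use Eliahou--Kervaire splittings, and show
that any vertex of degree one may be removed. Dochtermann and Engstr\"om
\cite[\S6]{DE} obtain recursions from Hochster's formula and the homotopy
types of independence complexes. The shortest argument known to us is the
mapping cone of Bouchat \cite{B}; see also \cite[\S2]{BHO}. There one
computes a colon ideal, resolves it by a tensor product with a Koszul
complex, lifts a short exact sequence to the resolutions, and checks that
the resulting cone is minimal.

We replace these steps by writing down one complex and sorting its basis.
The only general fact needed, beyond the definition of $\Tor$, is Lemma
(\ref{cone}), due to Bayer, Peeva and Sturmfels, whose few lines of proof
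we include. Minimality never has to be checked, and the binomial
coefficients in the formula just count sets of edges at a vertex.

Two earlier ideas are close to ours. Discarding faces of Taylor's simplex
goes back to Lyubeznik \cite{L}, and verifying exactness by finding cones
to Novik \cite{N}; see \cite{M} for an account. Barile and Macchia
\cite{BM} go on to construct minimal resolutions for forests by discrete
Morse theory. Secondly, Alesandroni \cite{A} decomposes Taylor's
resolution along generators which have a variable of their own, obtaining
the Taylor resolutions of colon ideals. What we add is the choice of a
complex which discards just enough faces for the summands to be Taylor
complexes of the two subforests themselves. We have not seen this choice
elsewhere. None of the formulae is new.

Chapter 2 sets up the resolutions and Chapter 3 proves the recursion. In
Chapter 4, which is not needed for the main theorem, we recover the
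results of \cite[Chapter 7]{J} on lines and cycles.

\section{Graphs and Betti Numbers}

All graphs are finite and simple, and $k$ is an arbitrary field. An edge
is a set of two vertices. For a set $W$ of vertices of $G$, the graph
$G\setminus W$ is obtained by deleting $W$ and all edges that meet it.

\begin{definition}
Let $R$ be the polynomial ring over $k$ on the vertex set $V(G)$. The
\emph{graph ideal} $I(G)\subseteq R$ is generated by the products $xy$
with $\{x,y\}\in E(G)$. The \emph{Betti numbers} of $G$ are
\[
\beta_{i,d}(G)=\dim_k\Tor_i^R(R/I(G),k)_d ,
\]
and $\pd(G)$ is the largest $i$ for which some $\beta_{i,d}(G)$ is not
zero.
\end{definition}

Betti numbers with a negative index are zero. If $G$ has no edges (we
allow it to have no vertices), its only non-zero Betti number is
$\beta_{0,0}=1$. We put $\binom ab=0$ unless $0\leqslant b\leqslant a$.

\chapter{Cellular Resolutions}

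In this chapter we recall how Betti numbers are computed from a simplicial
complex whose faces are sets of edges. The material is standard
\cite[\S2]{BPS}.

\section{Resolutions from Sets of Edges}

Order the edges of $G$. For $F\subseteq E(G)$ let $V(F)$ be the union of
the edges in $F$, and let $m_F$ be the product of the variables in $V(F)$.
For $f\in F$ let $\varepsilon(F,f)=(-1)^r$, where $r$ edges of $F$ precede
$f$.

\begin{definition}
Let $X$ be a family of subsets of $E(G)$ which is closed under taking
subsets and contains $\emptyset$ and all singletons. The complex $\FF_X$
is the free $R$-module with basis $X$, where $F$ has position $|F|$ and
multidegree $m_F$, with differential
\[
F\longmapsto\sum_{f\in F}\varepsilon(F,f)\,
\frac{m_F}{m_{F\setminus\{f\}}}\,(F\setminus\{f\}).
\]
Call $f\in F$ \emph{redundant} in $F$ if $V(F\setminus\{f\})=V(F)$. Then
$\Fb_X=\FF_X\otimes_Rk$ is the vector space with basis $X$, where $F$ has
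position $|F|$ and degree $|V(F)|$, with differential
\[
\partial F=\sum_{f\text{ redundant in }F}
\varepsilon(F,f)\,(F\setminus\{f\}).
\]
\end{definition}

For $W\subseteq V(G)$ put $X_W=\{F\in X\mid V(F)\subseteq W\}$. This is a
\emph{cone} with \emph{apex} $a$ if $F\cup\{a\}\in X_W$ for all
$F\in X_W$.

\begin{lemma}\label{cone}
Suppose that $X_W$ is a cone whenever $W$ contains an edge. Then $\FF_X$
is a free resolution of $R/I(G)$, and so
$\beta_{i,d}(G)=\dim_kH_i(\Fb_X)_d$.
\end{lemma}

\begin{proof}
Clearly $H_0(\FF_X)=R/I(G)$. Let $m$ be a monomial and $W$ the set of
variables dividing it. The part of $\FF_X$ in multidegree $m$ has basis
$(m/m_F)F$ for $F\in X_W$, and in this basis it is the augmented chain
complex of $X_W$. If $W$ contains no edge, it is zero in positive
positions. Otherwise $X_W$ is a cone, and the chain complex is exact
because adjoining the apex is a contracting homotopy.
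\end{proof}

\begin{example}\label{taylor}
If $X$ consists of all subsets of $E(G)$, then any edge in $W$ is an apex
of $X_W$, and $\FF_X$ is Taylor's resolution \cite{T}. In this case we
write $\Fb(G)$ for $\Fb_X$. Thus $\beta_{i,d}(G)=\dim_kH_i(\Fb(G))_d$ for
every graph $G$ and every ordering of its edges.
\end{example}

\chapter{Betti Numbers of Forests}

In this chapter we prove the main theorem and read off its consequence for
projective dimension.

\section{$\mathbb N$-graded Betti Numbers of Forests}

\begin{notation}
Let $T$ be a forest, or indeed any graph, with a vertex $v_1$ of degree
one. Let $v$ be the neighbour of $v_1$, let $v_1,\dots,v_n$ be all the
neighbours of $v$, and write $e_l=\{v,v_l\}$. Put
\[
T'=T\setminus\{v_1\},\qquad T''=T\setminus\{v,v_1,\dots,v_n\}.
\]
In \cite{J} the vertices $v_2,\dots,v_{n-1}$ are also required to have
degree one. We shall not need this.
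\end{notation}

\begin{theorem}\label{forest}
For all $i$ and $d$,
\[
\beta_{i,d}(T)=\beta_{i,d}(T')+
\sum_{j=0}^{n-1}\binom{n-1}{j}\beta_{i-(j+1),\,d-(j+2)}(T'').
\]
\end{theorem}

\begin{proof}
Order the edges so that $e_1,\dots,e_n$ come last. Let $X$ consist of the
subsets of $A$ together with the subsets of $B$, where
\[
A=E(T')=E(T)\setminus\{e_1\},\qquad B=E(T'')\cup\{e_1,\dots,e_n\}.
\]

We first check that Lemma (\ref{cone}) applies. Let $W$ contain an edge.
If $W$ contains one of $e_2,\dots,e_n$, then that edge lies in $A\cap B$
and so is an apex of $X_W$. If not, then either $e_1\nsubseteq W$ and all
the edges in $W$ lie in $A$, or $e_1\subseteq W$, so that $W$ avoids
$v_2,\dots,v_n$ and all the edges in $W$ lie in $B$. In both cases $X_W$
is a full simplex, hence a cone.

Now we sort the basis of $\Fb_X$. The members of $X$ without $e_1$ span
$\Fb(T')$. The others are the sets $F\cup S$ with $F\subseteq E(T'')$ and
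$e_1\in S\subseteq\{e_1,\dots,e_n\}$. No $e_l\in S$ is redundant in
$F\cup S$, being its only edge through $v_l$. An edge of $F$ is redundant
in $F\cup S$ exactly when it is redundant in $F$, since $V(F)$ and $V(S)$
are disjoint. So for each fixed $S$ these sets span a copy of $\Fb(T'')$,
with positions raised by $|S|$ and degrees by $|S|+1$.

Thus $\Fb_X$ is the direct sum of $\Fb(T')$ and these copies, of which
$\binom{n-1}{j}$ have $|S|=j+1$. Taking homology gives the formula.
\end{proof}

\begin{example}
Let $T$ have edges $12,23,34,45$ and let $v_1=1$. Then $X$ is the union of
the triangles $A=\{23,34,45\}$ and $B=\{12,23,45\}$. The subsets of $A$
span $\Fb(T')$. The remaining sets are $\{12\}$, $\{12,45\}$ and
$\{12,23\}$, $\{12,23,45\}$. They span two copies of $\Fb(T'')$, where
$T''$ is the single edge $45$.
\end{example}

\begin{remark}
Suppose only that every neighbour of $v_1$ other than $v$ is among
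$v_2,\dots,v_n$, and let $T'$ be $T$ with the edge $e_1$ deleted. The proof
goes through unchanged. It therefore also gives the formula of H\`a and
Van Tuyl for an arbitrary splitting edge \cite[\S3]{HVT}.
\end{remark}

\section{Projective Dimension of Forests}

The next statement includes \cite[Theorem 9.4.17]{J}.

\begin{corollary}\label{pdforest}
We have $\pd(T)=\max\{\pd(T'),\pd(T'')+n\}$. The Betti numbers of a forest
do not depend on $k$.
\end{corollary}

\begin{proof}
All terms in Theorem (\ref{forest}) are non-negative, and the largest $i$
for which the sum over $j$ is non-zero for some $d$ is $\pd(T'')+n$. The
second claim follows by induction on the number of edges, because a forest
with an edge has a vertex of degree one.
\end{proof}

\chapter{Betti Numbers of Lines and Cycles}

In this chapter we solve the recursion for lines and pass from lines to
cycles, obtaining \cite[Theorems 7.7.34 and 7.6.28]{J}. From now on $n$
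denotes the number of vertices. The line $L_n$, for $n\geqslant0$, has
vertices $1,\dots,n$ and edges $\{r,r+1\}$ for $1\leqslant r<n$. The cycle
$C_n$, for $n\geqslant3$, has the further edge $\{n,1\}$.

\section{Betti Numbers of Lines}

Put $P_n=\sum_{i,d}\beta_{i,d}(L_n)s^it^d$ and $w=st^2(1+st)$. Then
$P_0=P_1=1$ and $P_2=1+st^2$, while Theorem (\ref{forest}) gives
\begin{equation}\label{rec}
P_n=P_{n-1}+wP_{n-3}\qquad(n\geqslant3).
\end{equation}

\begin{theorem}\label{line}
For $i,j\geqslant0$,
\[
\beta_{i+j,2i+j}(L_n)=\binom ij\binom{n-2i}{i}
+\binom{i-1}{j}\binom{n-2i}{i-1},
\]
and all other Betti numbers of $L_n$ are zero.
\end{theorem}

\begin{proof}
Let $U_n=\sum_{i\geqslant0}\binom{n-2i}{i}w^i$, which is zero for $n<0$.
Pascal's rule gives $U_n=U_{n-1}+wU_{n-3}$ for $n\geqslant1$. Hence
$U_n+st^2U_{n-2}$ satisfies (\ref{rec}). It agrees with $P_n$ for
$n=0,1,2$, and so for all $n$. Now expand the powers of $1+st$.
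\end{proof}

\begin{lemma}\label{topline}
The coefficient $p_n$ of $t^n$ in $P_n$ is given by
\[
p_{3m}=s^{2m},\qquad p_{3m+1}=0,\qquad p_{3m+2}=s^{2m+1}.
\]
\end{lemma}

\begin{proof}
Each $P_r$ has degree at most $r$ in $t$, so (\ref{rec}) gives
$p_n=s^2p_{n-3}$. The initial values are $1,0,s$.
\end{proof}

\section{Betti Numbers of Degree less than $n$}

The following count is the one familiar from Kelly's lemma in graph
reconstruction.

\begin{lemma}\label{count}
For all $i$ and $d$,
$(n-d)\,\beta_{i,d}(C_n)=n\,\beta_{i,d}(L_{n-1})$.
\end{lemma}

\begin{proof}
Since $\partial$ preserves $V(F)$, the complex $\Fb(C_n)$ is a direct sum
of subcomplexes indexed by the sets $W=V(F)$. For a vertex $x$, the
summands with $x\notin W$ make up $\Fb(C_n\setminus\{x\})$, and
$C_n\setminus\{x\}\cong L_{n-1}$. Summing over the $n$ vertices $x$ counts
each summand of degree $d$ exactly $n-d$ times.
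\end{proof}

\section{Betti Numbers of Degree $n$}

As in \cite[\S7.5]{J} we single out one edge of the cycle. The result also
follows from Hochster's formula and Kozlov's description of the
independence complex of a cycle \cite{K}.

\begin{proposition}\label{topcycle}
The polynomial $\sum_i\beta_{i,n}(C_n)s^i$ equals $2s^{2m}$ if $n=3m$, and
$s^{2m+1}$ if $n=3m+1$ or $n=3m+2$.
\end{proposition}

\begin{proof}
Let $e=\{n,1\}$ be the last edge in the order. The degree $n$ part of
$\Fb(C_n)$ is spanned by the sets of edges covering every vertex. Those
without $e$ span a subcomplex, the degree $n$ part of $\Fb(L_n)$. The
quotient has as basis the sets $F\cup\{e\}$, where $F\subseteq E(L_n)$
covers $2,\dots,n-1$.

Label the vertices of $L_{n+2}$ by $0,\dots,n+1$ and put its two end edges
last. The sets covering $L_{n+2}$ are $F\cup\{\{0,1\},\{n,n+1\}\}$, for
the same sets $F$. In both complexes the differential removes an edge of
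$F$ precisely when the rest of $F$ still covers $2,\dots,n-1$. So the
quotient is the degree $n+2$ part of $\Fb(L_{n+2})$, with positions
lowered by one.

The homology of the subcomplex and of the quotient is therefore counted by
$p_n$ and $p_{n+2}/s$. By Lemma (\ref{topline}) this pair is
\[
(s^{2m},s^{2m}),\qquad(0,s^{2m+1}),\qquad(s^{2m+1},0)
\]
for $n=3m$, $3m+1$, $3m+2$ respectively. In each case all the homology
lies in one position. The connecting maps of the long exact sequence are
thus zero, and the two contributions add.
\end{proof}

\section{Betti Numbers of Cycles}

\begin{theorem}\label{cycle}
For $i,j\geqslant0$ with $2i+j<n$,
\[
\beta_{i+j,2i+j}(C_n)=\frac{n}{n-2i}\binom ij\binom{n-2i}{i}.
\]
The only other non-zero Betti number is $\beta_{2m,n}(C_n)=2$ if $n=3m$,
and $\beta_{2m+1,n}(C_n)=1$ if $n=3m+1$ or $n=3m+2$.
\end{theorem}

\begin{proof}
Put $N=n-2i$, so that $N>j$. By Lemma (\ref{count}) and Theorem
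(\ref{line}),
\begin{align*}
(N-j)\,\beta_{i+j,2i+j}(C_n)
&=n\left[\binom ij\binom{N-1}{i}+\binom{i-1}{j}\binom{N-1}{i-1}\right]\\
&=\frac nN\binom ij\binom Ni\bigl[(N-i)+(i-j)\bigr].
\end{align*}
Now cancel $N-j$. The same two results show that all other Betti numbers
of degree less than $n$ vanish. Degree $n$ is Proposition
(\ref{topcycle}), and $\Fb(C_n)$ is zero in higher degrees.
\end{proof}

\begin{corollary}
Over every field, $\pd(L_n)=\lfloor 2n/3\rfloor$ and
$\pd(C_n)=\lfloor(2n+1)/3\rfloor$.
\end{corollary}

\begin{proof}
The first formula holds for $n\leqslant2$ and follows in general by
induction from Corollary (\ref{pdforest}). For the second, the Betti
number of degree $n$ lies in position $\lfloor(2n+1)/3\rfloor$. A non-zero
$\beta_{i+j,2i+j}(C_n)$ of smaller degree has $j\leqslant i$, so
$3(i+j)\leqslant2(2i+j)<2n$, and its position is no larger.
\end{proof}

\end{document}
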